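# Gravity Estimation When the Fixed Effects Are Equilibrium Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a structural gravity model, the exporter and importer fixed effects depend on all trade costs, including the unobserved costs that form the error term. The asymptotic theory of Poisson pseudo-maximum likelihood (PPML) rules this dependence out. I develop the theory with the dependence included. Both two-way and three-way PPML then have a bias of the same order as their standard errors, which existing corrections miss. With dominant exporters, two-way PPML can be inconsistent. The bias cannot be estimated without outside knowledge of how the economy adjusts. I therefore construct a different estimator, whose finite-sample distribution is the same in every equilibrium. It gives asymptotically valid inference in two-way models and in fixed-$T$ three-way models, with zeros and heteroskedasticity, and with no assumption on the exporter and importer effects.

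## 1 Introduction

Gravity estimation rests on two ideas. Following Anderson and van Wincoop (2003), researchers include exporter and importer fixed effects to absorb multilateral resistance, an equilibrium function of all trade costs. Following Santos Silva and Tenreyro (2006), they use PPML, which requires the multiplicative error to have mean one given the regressors and the fixed effects. The resulting estimators are thought to be well understood. Two-way PPML has no asymptotic bias (Fernández-Val and Weidner, 2016). Three-way PPML, which adds pair effects, has a bias that can be estimated and removed (Weidner and Zylkin, 2021, henceforth WZ).

The two ideas conflict, however, when the error is an unobserved trade cost, as it is in the model from which WZ start. Such a cost enters multilateral resistance. The fixed effects are then functions of the errors, and the errors do not have mean one given the fixed effects. I call this *equilibrium feedback*. It arises even when the errors are independent of every regressor.

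This paper asks what feedback does to gravity estimates, and whether valid inference remains possible. With $N\to\infty$ countries and a fixed number of periods $T$, the answers are as follows.

1. **Inconsistency.** With dominant exporters, two-way PPML can be inconsistent in equilibrium although it is consistent with exogenous fixed effects (Proposition 2).
2. **Asymptotic bias.** Without dominant countries, two-way and three-way PPML are consistent but have an explicit equilibrium bias. Like the standard error, it is of the order of the Herfindahl index of country sizes (Propositions 1 and 3). In a solved example, its ratio to the standard error grows like $\sqrt T$.
3. **No model-free correction.** Economies with and without feedback can be contiguous. An estimated correction that is right for one is then wrong for the other (Proposition 4).
4. **An estimator for every equilibrium.** Demean the regressors within pairs, drop the pair effects, run Gamma PML with exporter-time and importer-time effects, and add one closed-form term. The resulting confidence intervals are valid however large the country effects are and however they depend on the errors (Proposition 5).

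The bias has a simple source. PPML weights each error by the size of the flow, and size includes the fixed effects. When a supplier receives a favorable shock, the importer's price index falls, and so does the weight on that shock. With equal sizes the weight moves by order $1/N$. Since there are $N^2$ pairs, the standard error is also of order $1/N$.

The closest earlier work is Egger and Nigai (2015). They point out that country effects are endogenous to residual trade costs, argue that gravity estimates are biased as a result, and propose a constrained analysis of variance. Head and Mayer (2014) report a small-sample bias of PPML toward zero in simulations of a structural model with log-normal errors. Fally (2015) relates PPML's fitted effects to the equilibrium conditions. To my knowledge, there is no earlier asymptotic theory of PPML under feedback, nor a three-way estimator shown to be valid under it with only a mean restriction on the errors.

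The recent econometric literature conditions on the fixed effects. This includes the differencing estimators of Jochmans (2017), Yang and Zhang (2023) and Resende et al. (2025), the higher-order corrections of Bonhomme, Jochmans and Weidner (2024), and the large-$T$ theory of Czarnowske and Stammann (2025). Egger, Ji and Wang (2026) work with a general equilibrium model, but their shocks multiply the flows after the equilibrium has been solved.

Section 2 describes the model and the feedback. Section 3 gives the results, Section 4 solves an example, and Section 5 concludes. Proofs are in the Appendix.

## 2 Gravity Models and Equilibrium Feedback

### 2.1 Fixed Effects and Unobserved Trade Costs

Exports from $i$ to $j\ne i$ in period $t$ are

$$y_{ijt}=\exp(x_{ijt}'\beta^0+\alpha_{it}+\gamma_{jt}+\eta_{ij})\,\omega_{ijt},\qquad \mathbb E\,\omega_{ijt}=1. \tag{1}$$

The *two-way model* has $T=1$ and $\eta_{ij}=0$. The *three-way model* has $T\ge2$ and unknown $\eta_{ij}$. I condition throughout on $x$, $\eta$ and exogenous fundamentals such as endowments, but not on $\alpha$ or $\gamma$.

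Write $\varepsilon=\omega-1$. Let $\lambda_{ijt}$ be the flows in the *shock-free economy*, where every $\omega$ equals one. Then

$$y_{ijt}=\lambda_{ijt}\exp(p_{it}+p^*_{jt})\,\omega_{ijt}, \tag{2}$$

where $p$ and $p^*$ are the responses of $\alpha$ and $\gamma$ to the shocks. Existing theory covers $p=p^*=0$.

Stars mark importer-side objects, and a subscript $+$ denotes a sum over foreign partners. Omitting $t$ gives a $T$-vector. The letters $C$ and $c$ denote positive constants that do not depend on $N$.

Let $\tilde x$ be the residual from the $\lambda$-weighted regression of $x$ on the model's fixed effects, and let $W=\sum_{ijt}\lambda_{ijt}\tilde x_{ijt}\tilde x_{ijt}'$. The analysis of PPML uses the following conditions.

**Assumption A.**

(i) The vectors $\omega_{ij}\ge0$ are independent across ordered pairs, and $\mathbb E\,\omega_{ijt}^q\le C$ for some $q>4$.

(ii) There are sizes $s_i>0$, summing to one, with $c\le\lambda_{ijt}/(s_is_j)\le C$ for $i\neq j$. The Herfindahl index $H=\sum_is_i^2$ satisfies $NH^{q/4}\to0$.

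(iii) $|x_{ijt}|\le C$ and $W\ge cI$.

WZ study countries of comparable size, for which one can take $s_i=H=1/N$. Assumption A also allows unbounded differences in size. Dependence over time within a pair is unrestricted.

### 2.2 How the Equilibrium Responds

Let $\delta_i=(p_i,p_i^*)$. I call the feedback *regular* if

$$\max_i|\delta_i|=o_p(1),\qquad \sum_is_i|\delta_i-\bar\delta_i|^2=o_p(H),$$

for some linear approximation

$$\bar\delta_i=(\bar p_i,\bar p_i^*)=\sum_{j\ne i}s_j(\Gamma_{ij}\varepsilon_{ij}+\Gamma^*_{ij}\varepsilon_{ji})$$

with bounded nonrandom matrices $\Gamma_{ij},\Gamma^*_{ij}$.

The standard trade models have regular feedback. To show this, I write them in changes, as in Dekle, Eaton and Kortum (2008). Allow for domestic sales $y_{iit}=\lambda_{iit}\exp(p_{it}+p^*_{it})$, which carry no shock and are not used in estimation. Define the log changes in the outward and inward multilateral resistance terms, $r$ and $r^*$, by

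$$\frac{\sum_jy_{ijt}}{\sum_j\lambda_{ijt}}=e^{p_{it}+r_{it}},\qquad \frac{\sum_jy_{jit}}{\sum_j\lambda_{jit}}=e^{p^*_{it}+r^*_{it}},$$

where these sums include $j=i$. For constants $a,b\in[0,1)$, the equilibrium condition is

$$p_{it}+r_{it}=p^*_{it}+r^*_{it}=a\,r_{it}+b\,r^*_{it}. \tag{3}$$

The case $a=b=0$ is the Anderson–van Wincoop system with given output and expenditure. The universal gravity model of Allen, Arkolakis and Takahashi (2020), with trade elasticity $\theta>0$ and supply elasticity $\psi\ge0$, has

$$a=\frac{1+\psi}{1+\theta+\psi},\qquad b=\frac{\psi}{1+\theta+\psi}.$$

It includes the Armington and Eaton–Kortum models with endogenous wages.

Let $\bar\varepsilon_{it}=\sum_{j\ne i}\lambda_{ijt}\varepsilon_{ijt}/\lambda_{i+t}$ and $\bar\varepsilon^*_{it}=\sum_{j\ne i}\lambda_{jit}\varepsilon_{jit}/\lambda_{+it}$ be a country's average export and import shocks.

**Proposition 1.** *Suppose that Assumption A(i)–(ii) holds, that $\lambda_{iit}\le Cs_i$, and that $\lambda_{i+t}=\lambda_{+it}$. Let $\pi_{it}$ be the domestic share of shock-free sales. With probability tending to one, (3) has a unique solution with $\sum_is_ir_{it}=0$. Its feedback is regular, with*

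$$\bar p_{it}=-\kappa_{it}\bar\varepsilon_{it}+(1-\kappa^*_{it})\bar\varepsilon^*_{it},\qquad \bar p^*_{it}=(1-\kappa_{it})\bar\varepsilon_{it}-\kappa^*_{it}\bar\varepsilon^*_{it},$$

$$\kappa_{it}=\frac{1-a}{1+(1-a-b)\pi_{it}},\qquad \kappa^*_{it}=\frac{1-b}{1+(1-a-b)\pi_{it}}.$$

*Balanced trade is not needed if $a=b=0$ and there are no domestic sales.*

The denominators never exceed two. Home bias can therefore at most halve $\kappa$ and $\kappa^*$, the coefficients that determine the bias below.

## 3 Results for Gravity Models in Equilibrium

### 3.1 Consistency

Let $\hat\beta$ denote PPML. Proposition 3 will imply that it is consistent under Assumption A and regular feedback. That conclusion can fail when world exports are concentrated.

Consider a two-way model with one regressor. Two exporters are dominant: $\alpha_1=\alpha_2=0$, while $\alpha_i=-2\log N$ for $i\ge3$. Let $x_{1j}=-x_{2j}=(-1)^j/2$ for $j\ge3$, and let the other $x_{ij}$ be bounded. The errors are i.i.d., nondegenerate, and bounded away from zero and infinity. Each importer has CES demand and spends one unit:

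$$y_{ij}=\frac{e^{\alpha_i+x_{ij}\beta^0}\omega_{ij}}{\sum_{k\ne j}e^{\alpha_k+x_{kj}\beta^0}\omega_{kj}}. \tag{4}$$

**Proposition 2.** *In this economy $\hat\beta\to_p\beta^\infty$, where*

$$\tanh(\beta^\infty/2)=\mathbb E\left[\frac{\sinh\beta^0}{\cosh\beta^0+\cosh\log(\omega_{13}/\omega_{23})}\right].$$

*Hence $|\beta^\infty|<|\beta^0|$ whenever $\beta^0\ne0$. If the shocks are removed from the denominator of (4), so that the fixed effects are exogenous, then $\hat\beta\to_p\beta^0$.*

The mechanism is related to unobserved quality in logit demand (Berry, 1994). Importer fixed effects absorb the denominator of (4) exactly, but they do not protect PPML from it.

### 3.2 Asymptotic Bias

The bias formula needs two auxiliary regressions. In the three-way model, let $(e_{it},h_{ij})$ minimize

$$\sum_{j,t}\lambda_{ijt}(\varepsilon_{ijt}-e_{it}-h_{ij})^2\qquad\text{subject to }\sum_te_{it}=0,$$

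separately for each exporter $i$. Define $(e^*_{jt},h^*_{ij})$ in the same way for each importer $j$. In the two-way model, set $h=h^*=0$.

**Proposition 3.** *Under Assumption A and regular feedback,*

$$\hat\beta-\beta^0=W^{-1}\Big(\sum_{ijt}\lambda_{ijt}\tilde x_{ijt}\varepsilon_{ijt}+B+G\Big)+o_p(H), \tag{5}$$

*where*

$$B=-\sum_{ijt}\lambda_{ijt}\tilde x_{ijt}\,\mathbb E\big[e_{it}h_{ij}+e^*_{jt}h^*_{ij}\big],$$

$$G=\sum_{ijt}\lambda_{ijt}\tilde x_{ijt}\,\mathbb E\big[\bar p_{it}(\varepsilon_{ijt}-h_{ij})+\bar p^*_{jt}(\varepsilon_{ijt}-h^*_{ij})\big].$$

*In the two-way model $B=0$, and the equilibria of Proposition 1 give*

$$G=-\sum_{ij}\tilde x_{ij}\,\lambda_{ij}^2\operatorname{Var}(\omega_{ij})\left(\frac{\kappa_i}{\lambda_{i+}}+\frac{\kappa^*_j}{\lambda_{+j}}\right). \tag{6}$$

The terms $B$ and $G$ are $O(H)$, as is the standard deviation of the sum in (5). By Lyapunov's theorem, that sum is asymptotically normal if $\max_is_i^2/H\to0$ and its variance is at least $cH^2I$.

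The term $B$ is the incidental parameter bias of WZ, extended to unequal sizes. The term $G$ is the equilibrium bias. Expression (6) is zero when the variance of $\lambda_{ij}\omega_{ij}$ is proportional to its mean, but it is not zero in general. Feedback thus makes the validity of PPML inference depend on the error variance, a dependence that pseudo-likelihood is meant to avoid.

### 3.3 Can the Bias Be Corrected?

A researcher who knows the equilibrium model can try to estimate $G$ from its formula. Fixed effects are used, however, to avoid choosing such a model. The next result shows that the data cannot make the choice.

Let $s_i=1/N$, and let $\lambda^\circ$ satisfy Assumption A. Draw demand shifters $\zeta_{jt}$ i.i.d., independently of $\omega$, from a compactly supported, absolutely continuous density with finite Fisher information. For $\kappa\in[0,1]$, define *economy $\kappa$* by

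$$y_{ijt}=\lambda^\circ_{ijt}e^{\gamma_{jt}}\omega_{ijt},\qquad \gamma_{jt}=\zeta_{jt}-\kappa\log(1+\bar\varepsilon^*_{jt}).$$

This is CES demand at given export prices. The parameter $\kappa$ governs how import spending responds to the price index. Economy 1 has fixed budgets, and economy 0 has exogenous fixed effects. Proposition 3 applies conditionally on $\zeta$, with $\lambda=\lambda^\circ e^\zeta$, $\bar p=0$ and $\bar p^*=-\kappa\bar\varepsilon^*$.

**Proposition 4.**

*(i) The law of $(\omega,\gamma)$, and hence of the data, in economy $\kappa$ is contiguous to its law in economy 0. In particular, suppose $NW^{-1}B\to_pB_\infty$ and $NW^{-1}G\to_p\kappa G_\infty$ for constants $B_\infty$ and $G_\infty\ne0$. Any statistic that consistently estimates the bias $B_\infty$ in economy 0 also converges to $B_\infty$ in economy $\kappa$, where the bias is $B_\infty+\kappa G_\infty$.*

*(ii) Let $\beta^\dagger$ be any estimator of a scalar coefficient that, in economy 0, satisfies*

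$$\beta^\dagger-\beta^0=N^{-2}\sum_{ij}c_{ij}(\gamma_j)'\varepsilon_{ij}+o_p(1/N),$$

*where the nonrandom functions $c_{ij}$ and their first three derivatives are uniformly bounded on compact sets. Then in economy $\kappa$,*

$$\beta^\dagger-\beta^0=N^{-2}\sum_{ij}c_{ij}(\zeta_j)'\varepsilon_{ij}-\frac{\kappa}{N^2}\sum_{ijt}\frac{\lambda_{ijt}}{\lambda_{+jt}}\,\partial_tc_{ij}(\zeta_j)'\,\mathbb E(\varepsilon_{ij}\varepsilon_{ijt})+o_p(1/N),$$

*where $\partial_t$ is the derivative in the $t$-th argument.*

Part (i) applies equally to analytical, jackknife and bootstrap corrections. Part (ii) shows that the problem extends beyond PPML. An estimator whose weights vary with the realized fixed effects is exposed to feedback even if it has no incidental parameter bias.

### 3.4 An Estimator for Every Equilibrium

Part (ii) suggests using an *invariant* estimator, one that is unchanged when each $y_{ijt}$ is multiplied by positive exporter-time and importer-time factors. The familiar invariant estimators do not solve the problem. Log-linear least squares fails with zeros or heteroskedasticity. Three-way Gamma PML is generally inconsistent for fixed $T$ (WZ, Proposition 2).

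The way forward is to avoid estimating the pair effects. Choose nonrandom weights $w_{ij}\ge0$. They may depend on regressors or on exogenous measures of size, and they are zero for pairs not observed in every period. Put

$$z_{ij}=x_{ij}\quad\text{(two-way)},\qquad z_{ijt}=x_{ijt}-\bar x_{ij}\quad\text{(three-way)},$$

where $\bar x_{ij}$ is the time average.

**Step 1.** Let $(\check\beta,\check\alpha,\check\gamma)$ minimize the convex Gamma criterion without pair effects,

$$\sum_{ijt}w_{ij}\Big[y_{ijt}\,e^{-z_{ijt}'\beta-\alpha_{it}-\gamma_{jt}}+z_{ijt}'\beta+\alpha_{it}+\gamma_{jt}\Big]. \tag{7}$$

**Step 2.** Let $\hat u_{ijt}=y_{ijt}\exp(-z_{ijt}'\check\beta-\check\alpha_{it}-\check\gamma_{jt})$, and let $\hat m_{ij}$ be its time average. Let $\hat z$ be the residual from regressing $z$ on exporter-time and importer-time effects with weights $w_{ij}\hat m_{ij}$. Set

$$\hat M=\sum_{ijt}w_{ij}\hat m_{ij}\hat z_{ijt}\hat z_{ijt}',\qquad \hat S_{ij}=w_{ij}\sum_t\hat z_{ijt}(\hat u_{ijt}-1).$$

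The estimator and its variance estimate are

$$\tilde\beta=\check\beta+\hat M^{-1}\sum_{ijt}\hat z_{ijt}\,w_{ij}^2(\hat u_{ijt}-1)^2\left(\frac1{w_{i+}}+\frac1{w_{+j}}\right),\qquad \hat V=\hat M^{-1}\Big(\sum_{ij}\hat S_{ij}\hat S_{ij}'\Big)\hat M^{-1}. \tag{8}$$

If a step is undefined, give the results fixed arbitrary values.

In the three-way model, (7) misspecifies the mean because it omits $\eta_{ij}$. But the omitted term is constant over time and $\sum_tz_{ijt}=0$, so it drops out of the expected score. This cancellation is related to the one-way moment conditions of Chamberlain (1992), Wooldridge (1997) and Windmeijer (2000).

To state the conditions, let $m_{ij}=1$ in the two-way model. In the three-way model, let $m_{ij}=\exp(\eta_{ij}+\bar x_{ij}'\beta^0-\bar\alpha_i-\bar\gamma_j)$, with constants $\bar\alpha_i,\bar\gamma_j$ chosen so that

$$\sum_jw_{ij}(m_{ij}-1)=0,\qquad\sum_iw_{ij}(m_{ij}-1)=0. \tag{9}$$

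Pairs that never trade have $m_{ij}=0$. Put $u_{ijt}=m_{ij}\omega_{ijt}$. Define $\tilde z$ and $M$ like $\hat z$ and $\hat M$, with $m$ in place of $\hat m$. Finally, call pair weights $\mu_{ij}\geq0$ *connected* if

$$\sum_{ij}\mu_{ij}(e_i+e_j^*)^2\ge c\sum_is_i(e_i^2+e_i^{*2})\qquad\text{for all }e,e^*\text{ with }\sum_is_ie_i=0. \tag{10}$$

**Assumption B.**

(i) The vectors $\omega_{ij}\ge0$ are independent across ordered pairs, $|z_{ijt}|\le C$, and (9) has a solution.

(ii) For some $q>4$ and some $s_i>0$ summing to one, $w_{ij}\le Cs_is_j$ and $\mathbb E(w_{ij}u_{ijt})^q\le C(s_is_j)^q$. With $H=\sum_i s_i^2$, both $NH^{q/4}$ and $\max_is_i^2/H$ tend to zero. The weights $w_{ij}m_{ij}$ are connected.

(iii) $M\ge cI$ and $\Omega:=\operatorname{Var}(\sum_{ijt}w_{ij}\tilde z_{ijt}u_{ijt})\ge cH^2I$.

Here $s_i$ describes the researcher's weights and need not resemble actual country size. With equal weights $w_{ij}=N^{-2}$, parts (i) and (ii) hold whenever $x$ and $\eta$ are bounded and Assumption A(i) holds (Appendix A.7).

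**Proposition 5.** *Suppose (1) and Assumption B hold. Let $\alpha_{it}$ and $\gamma_{jt}$ be arbitrary finite random variables, which may depend in any way on all the errors. Then the distribution of $(\tilde\beta,\hat V)$ does not depend on how $\alpha$ and $\gamma$ are generated. Moreover,*

$$\tilde\beta-\beta^0=M^{-1}\sum_{ijt}w_{ij}m_{ij}\tilde z_{ijt}\varepsilon_{ijt}+o_p(H),\qquad \hat V^{-1/2}(\tilde\beta-\beta^0)\to_d\mathcal N(0,I).$$

The convergence is therefore uniform over all equilibrium models. Regular feedback is not required, so the result covers multiple equilibria and capital accumulation in response to past shocks. It also covers the economy of Proposition 2. There, with equal weights and Assumption B(iii), $\tilde\beta$ converges at rate $1/N$ while PPML is inconsistent.

**Remark 1 (invariance loses nothing in the worst case).** Among all rescalings of $y$ by country-time factors, pick a representative $y^\circ$. For example, set the flows to one on a spanning forest of each period's exporter–importer graph of positive flows. Then $y^\circ$ is itself generated by (1) under one particular feedback rule. Any procedure applied to $y^\circ$ is invariant, and it performs under every rule as the original procedure does under that one.

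**Remark 2 (precision).** In the two-way model, weights $w_{ij}\propto1/\operatorname{Var}(\omega_{ij})$ give an asymptotic variance no larger than PPML's, by the Gauss–Markov theorem. Weights equal to the shock-free flows reproduce PPML's variance. Weighting by size is harmless as long as size is measured exogenously.

## 4 A Solved Example

Let $N$ be odd, and let $\xi_{ij}=\pm1$ take each sign equally often in every row and column. In the two-way model, set $x_{ij}=\xi_{ij}/2$. In the three-way model, let $T$ be even and set $x_{ijt}=(-1)^t\xi_{ij}/2$. Let $\lambda=N^{-2}e^{x\beta^0}$, and let the errors be i.i.d. with variance $\sigma^2$. Take any equilibrium in Proposition 1 with a common domestic share, and write $\tau=\tanh(\beta^0/2)$.

Appendix A.5 shows that $B=0$, so existing theory predicts no bias. In equilibrium, the limiting ratio of PPML's bias to its standard deviation is

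$$-(\kappa+\kappa^*)\,\sigma\tau\quad\text{(two-way)},\qquad -(\kappa+\kappa^*)\,\sigma\tau\,\frac{T-1}{\sqrt T}\quad\text{(three-way)}. \tag{11}$$

The table evaluates (11) for the Anderson–van Wincoop system with $\sigma=\beta^0=1$. Coverage refers to a nominal 95% interval that uses the correct standard deviation. The entries are limits as $N\to\infty$, not simulation results.

| | Two-way | $T=2$ | $T=4$ | $T=10$ |
|---|---|---|---|---|
| PPML bias/SD, no domestic sales | −0.92 | −0.65 | −1.39 | −2.63 |
| PPML coverage, no domestic sales | 0.85 | 0.90 | 0.72 | 0.25 |
| PPML coverage, domestic share 0.8 | 0.92 | 0.93 | 0.88 | 0.69 |
| Coverage of $\tilde\beta$ | 0.95 | 0.95 | 0.95 | 0.95 |

With equal weights, $\tilde\beta$ has the same asymptotic standard deviation as PPML here, namely $2\sigma/(N\sqrt T)$.

The role of $T$ differs from the exogenous case. There, three-way PPML becomes correctly centered as $N$ and $T$ grow together (WZ, Remark 2). Feedback, by contrast, recurs in every period. Adding periods shrinks the standard error but not the bias, and the limiting coverage implied by (11) tends to zero as $T$ increases.

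## 5 Conclusion

When gravity errors are trade costs, the fixed effects respond to them. This response can shift PPML by one or more standard errors however many countries there are, and the shift cannot be learned without a model of the response. The estimator (8) needs no such model and requires one convex minimization.

The results have limits. Pure measurement error generates no feedback, so the empirical size of $G$ depends on how much of the residual reflects actual trade costs. I have not measured this in data. Proposition 5 retains exogenous regressors and independence across pairs, and it treats zeros as part of the exogenous error. It also requires more than four moments of the weighted errors, which excludes the heavy tails studied by Egger, Ji and Wang (2026).

## A Appendix

The equilibrium conditions and both estimators solve systems with one block of equations per country. I first expand a general system of this kind. The expansion follows the second-order logic of Fernández-Val and Weidner (2016). It is proved directly here because sizes are unequal and the equations contain an endogenous input $\delta$.

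### A.1 A General Expansion

Let $v=(v_0,v_1,\dots,v_N)$ consist of a common block and $N$ country blocks, all of fixed dimension. Put $\|v\|^2=|v_0|^2+\sum_{i\ge1}s_i|v_i|^2$ and $\|v\|_\infty=\max_i|v_i|$. Consider

$$F_0=\sum_{i\ne j}s_is_jf^0_{ij},\qquad F_i=\sum_{j\ne i}s_j(f^1_{ij}+f^2_{ji})+R\sum_{k\ge1}s_kv_k,$$

where $R$ is a bounded nonrandom matrix. Each $f_{ij}$ is a function of $(v_0,v_i,v_j,\delta_i,\delta_j)$ and is random only through $\omega_{ij}$. On the unit ball, it and its first three derivatives are bounded by a function $U_{ij}\ge1$ of $\omega_{ij}$. Assume that pairs are independent, $\mathbb EU_{ij}^q\le C$, $q>4$ and $NH^{q/4}\to0$. The input $\delta$ is either absent, or regular with $|\varepsilon_{ij}|\le U_{ij}$.

At the origin $(v,\delta)=0$, define $J=\mathbb E\,\partial_vF$ and $D_i=\mathbb E\,\partial_{v_i}\sum_js_j(f^1_{ij}+f^2_{ji})$.

**Lemma 1.** *Suppose $\mathbb EF=0$ and $\mathbb E\,\partial_\delta F=0$ at the origin, $\|J^{-1}\|\le C$, and $|D_i^{-1}|\le C$. Put $\ell_0=0$ and $\ell_i=-D_i^{-1}F_i(0)$.*

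*(a) With probability tending to one, there is a $\hat v$ with $F(\hat v,\delta)=0$ at which $\partial_vF$ is nonsingular. It satisfies $\|\hat v\|_\infty=o_p(1)$ and $\|\hat v-\ell\|=o_p(\sqrt H)$.*

*(b) Suppose also that $\mathbb E\,\partial_{v_i}F_0(0)=0$ for $i\ge1$. Let $\varphi_i=(\ell_i,\bar\delta_i)$, and let $\partial_i$ differentiate in $(v_i,\delta_i)$. Then*

$$-J_{00}\hat v_0=F_0(0)+\sum_{i\ge1}\mathbb E\Big\{\partial_iF_0(0)\varphi_i+\tfrac12\big(\mathbb E\,\partial_i^2F_0(0)\big)[\varphi_i,\varphi_i]\Big\}+o_p(H).$$

*Proof.* Let $Y_{ij},Y^*_{ij}$ be centered functions of $\omega_{ij}$ bounded by $CU_{ij}$. Call $X_i=\sum_js_j(Y_{ij}+Y^*_{ji})$ a *country sum*. I use four facts, applied coordinate by coordinate.

(P1) The Marcinkiewicz–Zygmund inequality gives $\mathbb E|X_i|^q\le CH^{q/2}$, so $\max_i|X_i|=o_p(1)$. Applied to $U^2$ with exponent $q/2$, it shows that $\max_i\sum_js_j(U_{ij}^2+U_{ji}^2)\le C$ with probability $1-O(NH^{q/4})$.

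(P2) The matrix $A=(\sqrt{s_is_j}\,Y_{ij})$ has spectral norm $o_p(1)$. Indeed, only terms with a repeated row or column index contribute to $\mathbb E\operatorname{tr}[(AA')^2]$, which is therefore $O(H)$.

(P3) For bounded constants $c_i$, the sum $\sum_is_ic_iX_i$ has variance $O(H^2)$, because pair $(i,j)$ enters with a coefficient $O(s_is_j)$.

(P4) For two families of country sums, $\operatorname{Var}(\sum_is_iX_i\tilde X_i)=O(H^3)$. Resampling $\omega_{ij}$ changes this sum by $O(s_is_j\sqrt H)$ in $L^2$, by (P1) and Cauchy–Schwarz. The Efron–Stein inequality gives the bound.

*(a)* Write $\nu=(v,\delta)$ and

$$F(\nu)=F(0)+Jv+\Xi\nu+Q(\nu),$$

where $\Xi$ is the centered Jacobian at the origin. Let $\rho\to0$ slowly enough. By (P1), (P2) and Cauchy–Schwarz, the following hold with probability tending to one. First, $\|F(0)\|_\infty\le\rho^3$ and $\|\delta\|_\infty\le\rho^2$. Second, for all $\nu$ in a fixed sup-norm neighborhood of zero,

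$$\|\Xi\nu\|\le\rho^3\|\nu\|,\qquad |(\Xi\nu)_i|\le\rho^3|\nu_i|+C\|\nu\|,\qquad |Q_i(\nu)|\le C\|\nu\|_\infty(|\nu_i|+\|\nu\|).$$

Let $D$ be block diagonal with blocks $I,D_1,\dots,D_N$, and put $O=J-D$. Then $\|Ov\|_\infty\le C\|v\|$. The identity $J^{-1}=D^{-1}-D^{-1}OJ^{-1}$ shows that $J^{-1}$ is also bounded in the sup norm.

Consider the map $v\mapsto-J^{-1}[F(0)+\Xi\nu+Q(\nu)]$ on the set $\{\|v\|_\infty\le\rho,\ \|v\|\le\rho^2\}$. Its values have sup norm at most $C\rho^2$ and norm at most $C\rho^3$. Brouwer's theorem gives a fixed point $\hat v$, which is a root of $F$. At this point $\|\partial_vF-J\|\le C\rho$, so $\partial_vF$ is nonsingular. Also,

$$\|\hat v+J^{-1}F(0)\|\le C\rho(\|\hat v\|+\|\delta\|).$$

Since $\|F(0)\|$ and $\|\delta\|$ are $O_p(\sqrt H)$, so is $\|\hat v\|$, and the right side is $o_p(\sqrt H)$. Finally, $J^{-1}-D^{-1}=-J^{-1}OD^{-1}$. By (P3), $F_0(0)$ and every block of $OD^{-1}F(0)$ have second moment $O(H^2)$. Hence $\|J^{-1}F(0)+\ell\|=O_p(H)$, which proves (a).

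*(b)* Expand $F_0(\hat\nu)=0$ to second order. The remainder is at most $C\|\hat\nu\|_\infty\|\hat\nu\|^2=o_p(H)$. The linear term is $J_{00}\hat v_0+(\Xi\hat\nu)_0$.

The functional $\nu\mapsto(\Xi\nu)_0$ has norm $O_p(\sqrt H)$. By (P1), the bilinear form $\partial^2F_0(0)$ has norm $O_p(1)$. In both terms we may therefore replace $\hat\nu$ by $\varphi$, whose common block is zero, at a cost of $o_p(H)$.

Each $\varphi_i$ is a country sum, and $\partial_iF_0(0)$ is $s_i$ times a country sum. By (P4), $\sum_i\partial_iF_0(0)\varphi_i$ equals its mean up to $o_p(H)$. In the diagonal quadratic terms, (P1) lets us replace $\partial_i^2F_0(0)$ by its mean, and (P4) applies again.

It remains to bound the off-diagonal terms $\sum_{i\ne j}s_is_j\,\partial_i\partial_jf^0_{ij}[\varphi_i,\varphi_j]$. By (P2), the centered parts of the coefficients contribute $o_p(H)$. For their means, (P3) shows that the inner sum over $j$ is $O(H)$ in $L^2$ for each $i$. They therefore contribute $O_p(H^{3/2})$. ∎

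### A.2 Normalizations and Projections

Each system below has exporter equations $F_i^{\rm ex}$ and importer equations $F_i^{\rm im}$, which satisfy $\sum_is_i(F_i^{\rm ex}-F_i^{\rm im})\equiv0$. Let $n(v)$ be the $s$-weighted mean of the exporter unknowns. Add $n(v)$ to every exporter equation; this is the term involving $R$.

By the identity, any root of the modified system has $n(v)=0$ and solves the original system. The same identity recovers $n(v)$ from the modified Jacobian applied to $v$. The modified Jacobian therefore has a bounded inverse provided the original one satisfies

$$\|v\|\le C(\|Jv\|+|n(v)|). \tag{12}$$

For the two estimators, the original equations are the first-order conditions of a convex problem. Nonsingularity in Lemma 1(a) implies that its Hessian is singular only in the normalization directions. The root is thus the unique optimizer, up to normalization.

For connected weights $\mu$ and $v=(e,e^*)$, let $\mathcal Lv$ have components $s_i^{-1}\sum_j\mu_{ij}(e_i+e^*_j)$ and $s_j^{-1}\sum_i\mu_{ij}(e_i+e^*_j)$. Inequality (10) implies (12) for $\mathcal L$. It also implies $\mu_{i+},\mu_{+i}\ge cs_i$.

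Suppose in addition that $\sum_js_j\{\mu_{ij}/(s_is_j)\}^2$ and its column analogue are bounded. Solving each equation for its own unknown and using Cauchy–Schwarz gives

$$\|v\|_\infty\le C\|\mathcal Lv\|_\infty\qquad\text{when }n(v)=0. \tag{13}$$

Residuals from $\mu$-weighted regressions of bounded arrays are therefore bounded.

Weights $\mu_{ij}\ge cs_is_j$ are connected for large $N$, because

$$\sum_{i\ne j}s_is_j(e_i+e_j^*)^2\ge(1-2\max_is_i)\|v\|^2\qquad\text{when }n(v)=0.$$

The same arguments apply to the matrix weights $\operatorname{diag}(\lambda_{ij})-\lambda_{ij}\lambda_{ij}'/\sum_t\lambda_{ijt}$, which arise when pair effects are partialled out. On vectors summing to zero, these matrices are comparable to $s_is_jI$. In particular, $\tilde x$ and $\tilde z$ are bounded.

### A.3 Proof of Proposition 1

Fix $t$. The unknowns are $v_i=(r_i,r_i^*)$. Put $g=ar+br^*$, $p=g-r$ and $p^*=g-r^*$. The equilibrium equations are

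$$F_i^{\rm ex}=s_i^{-1}\sum_j\lambda_{ij}(\omega_{ij}e^{p_i+p_j^*}-e^{g_i}),\qquad F_i^{\rm im}=s_i^{-1}\sum_j\lambda_{ji}(\omega_{ji}e^{p_j+p_i^*}-e^{g_i}).$$

The sums include $j=i$, with $\omega_{ii}=1$. This nonrandom term can be spread over the partners $j\ne i$, so the system has the form of Lemma 1. The identity required in A.2 holds if trade is balanced or if $g\equiv0$.

*Jacobian.* Let $P$ and $P^*$ be the stochastic matrices of shock-free sales shares and purchase shares. Up to factors bounded above and below,

$$Jv=(Pp^*-r,\ P^*p-r^*).$$

Let $[f]$ be the $L^2$ distance of $f$ from the constants, weighted by sales for exporter variables and by purchases for importer variables. For centered $f$ and $f^*$, (10) gives $\sum\lambda_{ij}(f_i-f^*_j)^2\ge c([f]^2+[f^*]^2)$. Expanding the square shows that $P$ and $P^*$ contract $[\,\cdot\,]$ by a factor $1-c$. Moreover,

$$[p]\le(1-a)[r]+b[r^*],\qquad [p^*]\le a[r]+(1-b)[r^*]. \tag{14}$$

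Here the two weightings coincide under balanced trade, and they are not mixed when $a=b=0$. Adding the inequalities gives $[r]+[r^*]\le C\|Jv\|$.

So $r$ and $r^*$ are within $C\|Jv\|$ of constants $r_0$ and $r_0^*$. Substituting into $Pp^*-r$ gives $|(1-a)r_0+(1-b)r_0^*|\le C\|Jv\|$. Since $n(v)=\sum s_ir_i$ controls $r_0$ and $b<1$, (12) follows.

*Linear approximation.* The block $D_i$ is proportional to the map $(r,r^*)\mapsto(\pi_ip^*-r,\ \pi_ip-r^*)$. Its inverse is bounded, because $|p|+|p^*|\le|r|+|r^*|$ and $\pi_i\le1-c$. Lemma 1(a) now gives an equilibrium with regular feedback. Its linear approximation solves

$$\bar r=\pi\bar p^*+(1-\pi)\bar\varepsilon,\qquad \bar r^*=\pi\bar p+(1-\pi)\bar\varepsilon^*.$$

Together with (3), these equations imply that $\bar p+\bar\varepsilon$ and $\bar p^*+\bar\varepsilon^*$ have a common value $X$, and that

$$(1-a-b)\{\pi(\bar p+\bar p^*)+(1-\pi)X\}+a\bar p+b\bar p^*=0.$$

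The solution is $X=(1-\kappa)\bar\varepsilon+(1-\kappa^*)\bar\varepsilon^*$, as claimed.

*Uniqueness.* Bounded second moments imply $\Pr(\omega_{ij}>0)\ge c$. So with probability tending to one, any two exporters share a customer and any two importers share a supplier.

Let $\Delta$ denote the difference between two equilibria, and let $\operatorname{osc}$ be the maximum minus the minimum. Each $e^{\Delta r_i}$ is a positively weighted average of $e^{\Delta p_j^*}$ over $i$'s customers. Hence $\operatorname{osc}\Delta r\le\operatorname{osc}\Delta p^*$, strictly unless $\Delta p^*$ is constant. The same holds for $\Delta r^*$ and $\Delta p$.

Since (14) also holds for $\operatorname{osc}$, all the differences must be constant. They satisfy $(1-a)\Delta r+(1-b)\Delta r^*=0$, so the normalization makes them zero. ∎

### A.4 Proofs of Propositions 2 and 3

*Proposition 2.* PPML matches the row and column totals of $y$. The totals of rows $i\ge3$ and of columns 1 and 2 sum to $O(1)$. So both actual and fitted flows outside $\{1,2\}\times\{j\ge3\}$ sum to $O(1)$.

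Let $R_{ij}$ be actual minus fitted trade, and take sums over $j\ge3$. The importer conditions give $\sum_j|R_{1j}+R_{2j}|=O(1)$. The conditions for $\alpha_1$ and $\beta$ then give $\sum_jR_{1j}=O(1)$ and $\sum_j(-1)^jR_{1j}=O(1)$. Summing separately over even and odd $j$,

$$\tanh\frac{\hat\alpha_1-\hat\alpha_2\pm\hat\beta}{2}=\frac{\sum_{(-1)^j=\pm1}(y_{1j}-y_{2j})}{\sum_{(-1)^j=\pm1}(y_{1j}+y_{2j})}+O(1/N).$$

With exogenous fixed effects, the right side converges to $\pm\tanh(\beta^0/2)$ by the law of large numbers. Under (4), it converges to $\mathbb E\tanh\{(\pm\beta^0+V)/2\}$, where $V=\log(\omega_{13}/\omega_{23})$. The variable $V$ is symmetric and nondegenerate, and

$$\tfrac12\Big(\tanh\frac{\beta+V}2+\tanh\frac{\beta-V}2\Big)=\frac{\sinh\beta}{\cosh\beta+\cosh V}.$$

The claims follow. ∎

*Proposition 3.* Write the fitted index, apart from the pair effect, as $\log\lambda_{ijt}+d_t+k_t$. Here

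$$d_t=p_{it}+p^*_{jt},\qquad k_t=\tilde x_{ijt}'v_0+v^{\rm ex}_{it}+v^{\rm im}_{jt},$$

and $v_0=\beta-\beta^0$.

Consider first the three-way model, and restrict each country vector to sum to zero over $t$. Put $\vartheta_t(y)=\lambda_te^{y_t}/\sum_{t'}\lambda_{t'}e^{y_{t'}}$. After profiling out its pair effect, a pair has score

$$S_t(d,k)=\lambda_te^{d_t}\omega_t-\vartheta_t(d+k)\sum_{t'}\lambda_{t'}e^{d_{t'}}\omega_{t'}.$$

Take $F_0=\sum_{ijt}\tilde x_{ijt}S_{ijt}$ and $F_i=s_i^{-1}(\sum_jS_{ij},\sum_jS_{ji})$.

For every fixed $d$ we have $\mathbb ES(d,0)=0$, so $\mathbb EF$ and $\mathbb E\,\partial_\delta F$ vanish at the origin. The derivative $-\mathbb E\,\partial_kS$ is the matrix weight of A.2. The array $\lambda\tilde x$ sums to zero over each of $i$, $j$ and $t$. Hence $J_{00}=-W$, and the blocks of $J$ linking $v_0$ to the countries vanish. By A.2, Lemma 1 applies, with $\ell_i=(e_i,e_i^*)$.

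Let $\langle\cdot\rangle$ be the average over $t$ with weights $\vartheta(0)$. Since $\langle\tilde x\rangle=0$,

$$\sum_t\vartheta_t(y)\tilde x_t=\langle\tilde xy\rangle+\tfrac12\langle\tilde xy^2\rangle-\langle\tilde xy\rangle\langle y\rangle+O(|y|^3).$$

It follows that $\sum_t\tilde x_tS_t/\sum_t\lambda_t$ has constant term $\langle\tilde x\varepsilon\rangle$. Its linear term is

$$\langle\tilde xd\varepsilon\rangle-\langle\tilde xk\rangle-\langle\tilde x(d+k)\rangle\langle\varepsilon\rangle.$$

Its quadratic term, with coefficients replaced by their means, is

$$-\langle\tilde x(dk+k^2/2)\rangle+\langle\tilde x(d+k)\rangle\langle k\rangle.$$

For exporter $i$, Lemma 1(b) evaluates these at $d=\bar p_i$ and $k=e_i$, multiplies by $\sum_t\lambda_{ijt}$, and sums over $j$. The terms $\langle\tilde xk\rangle$ and $\langle\tilde x(dk+k^2/2)\rangle$ drop out because $\sum_j\lambda_{ijt}\tilde x_{ijt}=0$. Since $h_{ij}=\langle\varepsilon_{ij}-e_i\rangle$, what remains is

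$$\sum_{jt}\lambda_{ijt}\tilde x_{ijt}\,\mathbb E\big[\bar p_{it}\varepsilon_{ijt}-(\bar p_{it}+e_{it})h_{ij}\big].$$

Adding the importer terms gives $B+G$.

In the two-way model, $S=\lambda e^d(\omega-e^k)$, and Lemma 1 applies for the same reasons. The only random coefficient in the linear term is that of $\lambda d\varepsilon$. The other linear and quadratic terms drop out, because $\lambda\tilde x$ sums to zero along rows and columns. This gives (5) with $h=h^*=0$.

Finally, $\bar\varepsilon^*_i$ is independent of $\varepsilon_{ij}$. Proposition 1 therefore gives $\mathbb E(\bar p_i\varepsilon_{ij})=-\kappa_i\lambda_{ij}\operatorname{Var}(\omega_{ij})/\lambda_{i+}$. With the importer analogue, this proves (6). ∎

### A.5 Calculations for Section 4

Put $n=N-1$ and $\chi=2x=\pm1$. Up to a common factor, $\lambda=1+\tau\chi$. Then $\tilde x=(\chi-\tau)/2$, because $\lambda\tilde x=(1-\tau^2)\chi/2$ has zero margins. Hence $W=NnT(1-\tau^2)/4$, and the linear term of PPML has standard deviation $2\sigma/\sqrt{NnT}$.

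In the two-way model, (6) gives $G/W=-2(\kappa+\kappa^*)\sigma^2\tau/n$.

In the three-way model, fix an exporter $i$ and put $\tilde e=T^{-1}\sum_t(-1)^te_{it}$. The normal equations give

$$\tilde e=\frac1{nT}\sum_{jt}(-1)^t\varepsilon_{ijt},\qquad h_{ij}=\frac1T\sum_t(1+\tau\chi_{ijt})\varepsilon_{ijt}-\tau\xi_{ij}\tilde e.$$

Thus $\mathbb E(\tilde eh_{ij})=0$, and so $B=0$.

The part of $\bar p_{it}$ that is correlated with $i$'s export shocks is $-(\kappa/n)\sum_j(1+\tau\chi_{ijt})\varepsilon_{ijt}$. It follows that

$$\sum_{jt}\chi_{ijt}\mathbb E(\bar p_{it}\varepsilon_{ijt})=-\kappa\sigma^2\tau T,\qquad \sum_{jt}\chi_{ijt}\mathbb E(\bar p_{it}h_{ij})=-\kappa\sigma^2\tau.$$

Adding the importer terms gives $G/W=-2(\kappa+\kappa^*)\sigma^2\tau(T-1)/(nT)$, and hence (11).

The two-way design also gives $G_\infty\ne0$ in Proposition 4. Multiplying $\lambda_{ij}$ by $e^{\zeta_j}$ changes $\tilde x$ by $o_p(1)$ uniformly, by Hoeffding's inequality and (13). The limits of $W$ and $NG$ are both multiplied by $\mathbb Ee^\zeta$. So $G_\infty=-2\sigma^2\tau$.

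### A.6 Proof of Proposition 4

I use a standard consequence of local asymptotic normality in location models (Hájek, 1962). Take i.i.d. draws from an absolutely continuous density with finite Fisher information. Shift them by constants whose maximum absolute value tends to zero and whose sum of squares is bounded. Then the shifted and unshifted joint laws are contiguous.

Given $\omega$, economy $\kappa$ shifts $\zeta_{jt}$ by $-\kappa\log(1+\bar\varepsilon^*_{jt})$. By (P1), the largest shift is $o_p(1)$. Since $\sum_{jt}\mathbb E\bar\varepsilon^{*2}_{jt}=O(1)$, the sum of squared shifts is $O_p(1)$.

Let $P_\kappa$ be the law of $(\omega,\gamma)$ in economy $\kappa$, and suppose $P_0(A_N)\to0$. Then $P_0(A_N\mid\omega)\to_p0$. Fix $K$, and let $\rho_N\to0$ slowly. Consider the values of $\omega$ for which this conditional probability and the largest shift are at most $\rho_N$, and the sum of squared shifts is at most $K$.

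On this set $P_\kappa(A_N\mid\omega)\to0$ uniformly, since a violating sequence would contradict the cited result. The set has probability arbitrarily close to one for large $K$ and $N$. So $P_\kappa(A_N)\to0$, which proves (i).

By (i), the expansion assumed in (ii) also holds in economy $\kappa$, where $\gamma_j=\zeta_j+p_j^*$. Condition on $\zeta$, and apply Lemma 1(b) with no country unknowns to

$$F_0=N^{-2}\sum_{ij}c_{ij}(\zeta_j+p_j^*)'\varepsilon_{ij}-v_0.$$

The second derivatives have mean zero. The first-derivative term, evaluated at $\bar p^*=-\kappa\bar\varepsilon^*$, is the stated bias. ∎

### A.7 Proof of Proposition 5

*Invariance.* Multiplying $y$ by country-time factors shifts the minimizing $\alpha$ and $\gamma$ in (7) and changes the criterion by a constant. It leaves $\check\beta$ and $\hat u$ unchanged, and hence also $\tilde\beta$ and $\hat V$. This holds for every realization. We may therefore replace the data by $e^{z_{ijt}'\beta^0}u_{ijt}$, which proves the first claim.

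*Expansion.* Write the fitted index as $z_{ijt}'\beta^0+k_{ijt}$, where $k_{ijt}=\tilde z_{ijt}'v_0+v^{\rm ex}_{it}+v^{\rm im}_{jt}$. Put $S_{ijt}=w_{ij}(u_{ijt}e^{-k_{ijt}}-1)$. The first-order conditions are $F=0$, with $F_0=\sum\tilde z_{ijt}S_{ijt}$ and $F_i=s_i^{-1}(\sum_jS_{ij},\sum_jS_{ji})$.

In the three-way model, the regression defining $\tilde z$ has the same weights in every period. So $\sum_tz_{ijt}=0$ implies $\sum_t\tilde z_{ijt}=0$. In the two-way model, $m_{ij}=1$. In both cases,

$$(m_{ij}-1)\sum_t\tilde z_{ijt}=0. \tag{15}$$

Equations (9) and (15) give $\mathbb EF(0)=0$ and $F_0(0)=\sum w_{ij}m_{ij}\tilde z_{ijt}\varepsilon_{ijt}$.

The array $wm\tilde z$ sums to zero over $i$ and over $j$. Hence $J_{00}=-M$, the blocks linking $v_0$ to the countries vanish, and $\mathbb E\,\partial_i^2F_0(0)=0$. By connectedness and A.2, Lemma 1 applies, with

$$U_{ij}=C\Big(1+\max_t\frac{w_{ij}u_{ijt}}{s_is_j}\Big),\qquad \ell^{\rm ex}_{it}=\frac{\sum_jw_{ij}(u_{ijt}-m_{ij})}{w_{i+}},$$

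and the analogous $\ell^{\rm im}$. It yields

$$M(\check\beta-\beta^0)=F_0(0)-\sum_{ijt}\tilde z_{ijt}w_{ij}^2\operatorname{Var}(u_{ijt})\left(\frac1{w_{i+}}+\frac1{w_{+j}}\right)+o_p(H). \tag{16}$$

*Plug-in quantities.* By Lemma 1(a), $\hat u_{ijt}=u_{ijt}(1+o_p(1))$ uniformly. By (P1) and (P2), with probability tending to one the weights $w\hat m$ are connected and satisfy the condition for (13).

The sums $s_i^{-1}\sum_jw_{ij}\hat m_{ij}\tilde z_{ijt}$ and their column analogues are uniformly $o_p(1)$, by (P1). So (13) gives $\max|\hat z-\tilde z|=o_p(1)$, and therefore $\hat M-M=o_p(1)$.

The terms of the correction sum in (8) are bounded by $Cs_is_j(s_i+s_j)U_{ij}^2$, and these bounds sum to $O_p(H)$. Replacing $(\hat z,\hat u)$ by $(\tilde z,u)$ thus changes the sum by $o_p(H)$. The resulting sum has variance $O(H^3)$. Also,

$$\mathbb E(u_{ijt}-1)^2=\operatorname{Var}(u_{ijt})+(m_{ij}-1)^2,$$

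and the last term contributes nothing, by (15). So the mean of the sum is exactly the quantity subtracted in (16). This proves the expansion of $\tilde\beta$.

*Normality and variance.* By (15), the pair scores $w_{ij}\sum_t\tilde z_{ijt}(u_{ijt}-1)$ are centered. They are independent, and their fourth moments sum to $O(\sum_{ij}s_i^4s_j^4)=o(H^4)$. Since $\Omega\ge cH^2I$, Lyapunov's theorem applies.

The same bound shows that their outer products sum to $\Omega+o_p(H^2)$. Substituting $(\hat z,\hat u)$ changes that sum by $o_p(H^2)$. Slutsky's theorem completes the proof. ∎

*Equal weights.* It remains to verify the claim made after Assumption B. Suppose $x$ and $\eta$ are bounded, and take $s_i=1/N$. For $N\ge3$, a matrix with zero diagonal and positive off-diagonal entries can be scaled to have equal row and column sums (Sinkhorn and Knopp, 1967). So (9) has a solution $m_{ij}=A_iA_j^*\exp(\eta_{ij}+\bar x_{ij}'\beta^0)$.

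Normalize $\sum_jA_j^*=N$. The row equations give $A_i\ge c$, and the column equations then give $A_j^*\le C$. Hence $\sum_{j\ne i}A_j^*\ge N-C$. For large $N$ this gives $A_i\le C$, and finally $A_j^*\ge c$. So $m_{ij}$ is bounded above and away from zero, and Assumption B(ii) follows from A.2.
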